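\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\nc}{\operatorname{nc}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\tW}{\widetilde W}

\begin{document}
\title[Clusters below an element]{Clusters, aligned elements and noncrossing partitions below an element of a Coxeter group}
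\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reading's bijections from sortable elements to clusters and to noncrossing partitions are attached to the longest element $w_0$ of a finite Coxeter group. We replace $w_0$ by an arbitrary element $u$. The map to clusters is always injective, and it is bijective exactly when $u$ occurs only once as a reduced subword of the $c$-sorting word for $w_0$. For these $u$ we also obtain a bijection to noncrossing partitions. We classify them by directed paths in the Coxeter diagram.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $c$ be a Coxeter element of a finite Coxeter group $W$. Reading~\cite{R} constructed bijections $\cl_c$ and $\nc_c$ from the $c$-sortable elements to the $c$-clusters and to the noncrossing partitions. The first two families can be read off from the $c$-sorting word $w_0(c)$ for the longest element. Sortable elements are those whose inversions are aligned with this word~\cite{R}, and clusters are the complements of reduced words for $w_0$ in the word $c\,w_0(c)$~\cite{CLS}. Both descriptions make sense with any $u\in W$ in place of $w_0$. The first gives the aligned elements of M\"uhle and Williams~\cite{MW} in the weak order interval $[1,u]$. The second gives the facets of a subword complex~\cite{KM}, which we call $(c,u)$-clusters.

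We determine exactly how far Reading's theorem extends. Call $u$ \emph{$c$-dominant} if just one subword of $w_0(c)$ is a reduced word for $u$. For every $W$, $c$ and $u$, the map $\cl_c$ is an injection from aligned elements to $(c,u)$-clusters, and it is a bijection if and only if $u$ is $c$-dominant (Theorem~\ref{cl}). In that case it carries the weak order to the flip order, and $\nc_c$ is a bijection onto a set of noncrossing partitions defined by a linear recurrence (Theorem~\ref{nc}). The $c$-dominant elements correspond to the sets of directed paths in the oriented Coxeter diagram that are closed under taking subpaths (Theorem~\ref{class}). Reading's theorem is the case of the empty set of paths.

Two other cases have been studied. M\"uhle and Williams took $u$ to be the longest element of a parabolic quotient. They treated type $A$ with a linear Coxeter element, and conjectured that their parabolic families are equinumerous in types $A$, $B$, $H_3$ and $I_2(m)$ \cite[Conjecture~41]{MW}. The aligned elements in linear type $B$ are studied in~\cite{FMN}. For type $A$ and linear $c$, Bergeron, Cartier, Ceballos and Pilaud~\cite{BCCP} showed that $[1,u]$ maps onto the clusters when $u$ is a dominant permutation, the flip order being a $\nu$-Tamari lattice. Our terminology comes from that case.

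The proofs use representation theory, which Ingalls and Thomas~\cite{IT} first applied to Reading's bijections. We build on the layers of preprojective algebras~\cite{AIRT,IRRT} and on the description of leftmost subwords by Oppermann, Reiten and Thomas~\cite{ORT}. The main new steps are a formula for the dimension vector of a graded module in terms of a reduced subword (Lemma~\ref{dim}) and a determination of the socles of the layers of a dominant element (Lemma~\ref{socle}). Groups that are not simply laced are reached by unfolding, so, unlike the proof of Reading's theorem in~\cite{RS}, ours uses the classification. We do not treat the Fuss--Catalan extension of~\cite{STW}.

\section{Coxeter groups}\label{cox}
This section fixes notation and recalls what we need about the weak order, subwords and unfolding.

\subsection*{The weak order}
Throughout, $W$ is a finite Coxeter group of rank $n$ with simple generators $S$. Its roots $\Phi$ all have squared length $2$, the simple roots are $\alpha_s$, the fundamental weights are $\omega_s$, and $t_\beta$ is the reflection in $\beta$. Put $\inv(w)=\Phi^+\cap-w\Phi^+$. The right weak order $\le$ is containment of inversion sets, and $\le_B$ is the Bruhat order. A positive root $\beta$ is a \emph{cover root} of $x$ if $x$ covers $t_\beta x$ in the weak order. Cover roots correspond to descents.

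\begin{lemma}\label{shard}
Let $\beta$ be a cover root of both $x$ and $y$. The following are equivalent.
\begin{enumerate}
\item[(i)] In each rank-two parabolic subsystem containing $\beta$ as a non-simple root, $x$ and $y$ have the same inversions.
\item[(ii)] $\beta\in\inv(x\wedge y)$.
\end{enumerate}
When they hold we write $x\sim_\beta y$. Each class of this equivalence relation has a least element, whose only cover root is $\beta$.
\end{lemma}
\begin{proof}
Condition (i) says that $x$ and $y$ are upper regions of the same shard. The upper regions of a shard have a least element, which is join-irreducible \cite[Section~3]{shards}. This gives the last assertion and shows that (i) implies (ii). In a subsystem as in (i), the inversions of $x$ form one of the two segments running from a simple root of the subsystem to $\beta$, and so do those of $y$. If the segments differ, then $x\wedge y$ inverts neither simple root, so it does not invert $\beta$.
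\end{proof}

\subsection*{Subwords and flips}
Fix a reduced word $a_1\cdots a_n$ for $c$ and extend it by $a_{p+n}=a_p$ to all \emph{positions} $p\in\mathbb Z$. Each edge of the Coxeter diagram is directed from the earlier letter of $a_1\cdots a_n$ to the later one. A finite set $X$ of positive positions \emph{spells} $u$ if its letters, in order, form a reduced word for $u$. Let $w_X(p)$ be the product of the letters of $X$ in positions at most $p$, and put
\[r_X(p)=w_X(p-1)\,\alpha_{a_p}.\]
The roots $r_X(p)$ with $p\in X$ are the inversions of $u$.

The following facts are standard \cite{CLS,JS,KM}. Suppose that $X$ spells $u$, that $p\in X$ and $k\notin X$ are positive, and that $r_X(k)=\pm\beta$ with $\beta=r_X(p)$. Then the \emph{flip} $X'=(X\setminus\{p\})\cup\{k\}$ also spells $u$. We call it \emph{upward} if $k<p$ and \emph{downward} if $k>p$. It is downward exactly when $r_X(k)=-\beta$, and every negative $r_X(k)$ gives such a flip. For a downward flip,
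\begin{equation}\label{flip}
w_{X'}(l)=t_\beta w_X(l)<_Bw_X(l)\ \text{ if }p\le l<k,\qquad w_{X'}(l)=w_X(l)\ \text{ otherwise.}
\end{equation}
Among the subsets of a given finite set that spell $u$, only the leftmost has no upward flip and only the rightmost has no downward flip. Hence each of them lies on a sequence of downward flips from the leftmost to the rightmost.

The leftmost set of positive positions spelling $u$ is denoted by $G$. Its letters form the $c$-sorting word for $u$. For $p\in G$ write $\beta_p=r_G(p)$. Let $\Lambda$ be the leftmost set spelling $w_0$. Up to commutations $w_0(c)$ is a prefix of $a_1a_2\cdots$ (see~\cite{Speyer}). Thus $G\subseteq\Lambda$, and a positive position $p$ lies in $\Lambda$ whenever $p+n$ does. The word $c\,w_0(c)$ occupies the positions
\[Q=\{1,\dots,n\}\cup(\Lambda+n)\supseteq\Lambda .\]
So $u$ is $c$-dominant when $G$ is also the rightmost subset of $\Lambda$ spelling $u$, or equivalently when $G+n$ is the rightmost subset of $Q$ spelling $u$.

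\subsection*{Unfolding}
To $B_n$, $F_4$, $H_3$, $H_4$, $I_2(m)$ attach the groups $\tW=A_{2n-1}$, $E_6$, $D_6$, $E_8$, $A_{m-1}$ respectively. Put $\tW=W$ if $W$ is simply laced, and take products for reducible $W$. There is a surjection $\widetilde S\to S$ whose fibers consist of commuting generators, and there are positive numbers $\lambda_{\tilde s}$ such that, for $r\ne s$ and $\tilde s$ over $s$,
\begin{equation}\label{weights}
\sum_{\tilde r\text{ over }r,\ \tilde r\text{ adjacent to }\tilde s}\lambda_{\tilde r}=2\cos\Big(\frac{\pi}{m(r,s)}\Big)\lambda_{\tilde s}.
\end{equation}
Replacing each $s$ by the product of its fiber embeds $W$ in $\tW$, takes reduced words to reduced words and preserves the longest element \cite{Lusztig,Muhlherr}.

By \eqref{weights} the linear map $\alpha_{\tilde s}\mapsto\lambda_{\tilde s}\alpha_s$ is $W$-equivariant. Unfolding a reduced word for $w_0$ shows that it sends each root of $\tW$ to a positive multiple of a root of $W$. For $w\in W$, the roots over $w\alpha_s$ are the $w\alpha_{\tilde s}$. Thus the inversions, cover roots and descents of $w$ in $\tW$ are the preimages of those in $W$. It follows that leftmost and rightmost subwords unfold to leftmost and rightmost subwords, so $u\in W$ is $c$-dominant in $W$ if and only if it is so in $\tW$. Also $W$ is a sublattice of $\tW$: meets are computed by removing common left descents, and multiplication by $w_0$ exchanges meets and joins.

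\section{Aligned elements and clusters: definitions}\label{defs}
Fix $u\in W$. Here we define the first two families and the map between them.

Following \cite[Definition~43]{MW}, an element $x\le u$ is \emph{$(c,u)$-aligned}, or just \emph{aligned}, if it has the following property. Whenever $q<p<q'$ are in $G$ and $\beta_p$ is a cover root of $x$ lying in the positive real span of $\beta_q$ and $\beta_{q'}$, the root $\beta_q$ is an inversion of $x$.

\begin{lemma}\label{aligned}
An element $x\le u$ is aligned if and only if $x\sim_{\beta_p}w_G(p)$ for every cover root $\beta_p$ of $x$. It is aligned in $W$ if and only if it is aligned in $\tW$.
\end{lemma}
\begin{proof}
If $x\sim_{\beta_p}w_G(p)$, then Lemma~\ref{shard}(i) gives the required inversions $\beta_q$. If not, there is a rank-two subsystem containing $\beta_p$ as a non-simple root in which one simple root is inverted only by $w_G(p)$ and the other only by $x$. These are roots $\beta_q$ and $\beta_{q'}$ with $q<p<q'$, and they violate the definition.

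Let $\tilde p$ be a position over $p$, with root $\tilde\beta$. The unfolded prefix ending at $\tilde p$ is below $w_G(p)$, and both have $\tilde\beta$ as a cover root, so they are $\sim_{\tilde\beta}$-equivalent. The second assertion therefore follows from Lemma~\ref{shard}(ii), because $W$ is a sublattice of $\tW$.
\end{proof}

A \emph{$(c,u)$-cluster} is a set $Q\setminus X$, where $X\subseteq Q$ spells $u$. Upward flips generate the \emph{flip order} on clusters. Let $R(X)$ be the multiset of roots $r_X(k)$ for $k\in Q\setminus X$. For each $x\le u$ there is exactly one $X\subseteq Q$ spelling $u$ with
\[R(X)\subseteq x\Phi^+;\]
see \cite{JS} and \cite[Theorem~B]{BCCP}. Call it $X(x)$, and set $\cl_c(x)=Q\setminus X(x)$. The fibers of this map are order-convex. By uniqueness, $X(u)=G$, the set $X(1)$ is the rightmost one, and $X(x)$ is compatible with unfolding. For $u=w_0$ these definitions give the $c$-sortable elements, the $c$-clusters and Reading's map $\cl_c$ \cite{CLS,MW,PS,R}.

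\begin{lemma}\label{edge}
Let $\beta$ be a cover root of $x\le u$. If $-\beta\notin R(X(x))$ then $X(t_\beta x)=X(x)$. Otherwise $X(t_\beta x)$ is the downward flip of $X(x)$ at the last position of $Q$ with root $-\beta$.
\end{lemma}
\begin{proof}
The set $t_\beta x\Phi^+$ is obtained from $x\Phi^+$ by replacing $-\beta$ with $\beta$. This settles the first case. In the second, the flip replaces the last $-\beta$ by $\beta$, applies $t_\beta$ to the roots between the two exchanged positions, and leaves alone the other roots, none of which is $-\beta$.
\end{proof}

\section{Preprojective algebras}\label{prep}
In this section $W$ is simply laced. We attach graded modules to each reduced subword and prove the two lemmas about them on which the later sections rest.

Let $\Pi$ be the preprojective algebra of the diagram over $\mathbb C$. It is finite-dimensional and self-injective. Modules are finite-dimensional left modules. Put $I_s=\Pi(1-e_s)\Pi$, and $I_w=I_{s_1}\cdots I_{s_k}$ for any reduced word $s_1\cdots s_k$ of $w$. Thus $v\le_Bw$ implies $I_w\subseteq I_v$. Let $\T_w$ consist of the quotients of sums of copies of $I_w$, and $\F_w$ of the submodules of sums of copies of $\Pi/I_w$. We use the following results \cite{AIRT,Asai,BIRS,IRRT,Mizuno}.
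\begin{enumerate}
\item[(P1)] Each $(\T_w,\F_w)$ is a torsion pair, and $w\mapsto\F_w$ is an isomorphism from the weak order to the lattice of torsion-free classes. Moreover $\Ext^1_\Pi(I_w,\T_w)=0$ and $\Ext^1_\Pi(\F_w,\Pi/I_w)=0$.
\item[(P2)] For a cover $w<ws$, its \emph{label} $I_w/I_{ws}$ is a brick with dimension vector $w\alpha_s$. The class $\T_w\cap\F_{ws}$ consists of the direct sums of copies of this brick.
\item[(P3)] Sending $x$ to the labels of its lower covers is a bijection from $W$ to the sets of pairwise $\Hom$-orthogonal bricks. The smallest torsion-free class containing these labels is $\F_x$.
\end{enumerate}
Write $\tor_xM$ for the largest submodule of $M$ in $\T_x$, and $C_x$ for the pointed cone spanned by $x\Phi^+$. Applying (P2) along a maximal chain through $x$ gives
\begin{equation}\label{cone}
\dv M\in C_x\ \text{ for }M\in\T_x,\qquad \dv M\in-C_x\ \text{ for }M\in\F_x.
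\end{equation}

\subsection*{Gradings}
Draw an arrow $l\to p$ when $p-n<l<p$ and $a_l$, $a_p$ are adjacent in the diagram. Let $\M$ be the mesh category of this translation quiver, with translation $p\mapsto p-n$. Its orbit algebra is $\Pi$. A \emph{graded module} is a contravariant linear functor $M$ on $\M$ of finite total dimension, and its underlying $\Pi$-module is $\bigoplus_pM(p)$. The shift $M[j]$ is given by $M[j](p)=M(p-jn)$. We write $\Hom$ and $\Ext^1$ without subscript for the graded category, so that
\[\Hom_\Pi(M,M')=\bigoplus_j\Hom(M[j],M').\]
The module $P_p=\M(-,p)$ is a graded version of $\Pi e_{a_p}$. It is projective and injective, and $P_p[1]=P_{p+n}$. The ideals $I_w$ are homogeneous, so $\tor_xM$ is graded when $M$ is.

For $X$ spelling $u$ and $p\in\mathbb Z$ define
\[K_X(p)=I_{w_X(p)}P_p,\qquad N_X(p)=P_p/K_X(p).\]
These are summands of $I_{w_X(p)}$ and $\Pi/I_{w_X(p)}$. For $p\le0$ we have $K_X(p)=P_p$. By (P2), $\dv N_X(p)=\omega_{a_p}-w_X(p)\omega_{a_p}$. Since $I_sP_p$ is the radical of $P_p$ for $s=a_p$ and is $P_p$ otherwise,
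\begin{equation}\label{rec}
\sum_{l\to p}\im\big(K_X(l)\to P_p\big)\ \subseteq\ K_X(p)\ \subseteq\ K_X(p-n)[1],
\end{equation}
with equality on the left if $p\in X$ and on the right if $p\notin X$. In particular every map $P_q\to P_p$ sends $K_X(q)$ into $K_X(p)$.

The \emph{layers} of $u$ are the graded modules
\[L_p=K_{G+n}(p)/K_G(p)\subseteq N_G(p),\qquad\text{where }K_{G+n}(p)=K_G(p-n)[1].\]
If $p\notin G$ then $L_p=0$. If $p\in G$ then $L_p$ is the label of $w_G(p-1)<w_G(p)$.

\begin{lemma}\label{labels}
An element $x\le u$ is aligned if and only if the label of each of its lower covers is isomorphic to a layer.
\end{lemma}
\begin{proof}
Let $B$ be the label belonging to the cover root $\beta_p$ of $x$, and let $y=x\wedge w_G(p)$. We show that $B\cong L_p$ if and only if $\beta_p\in\inv(y)$, which suffices by Lemma~\ref{aligned}. If $B\cong L_p$ then $B\in\F_y$, so $\beta_p\in\inv(y)$ by \eqref{cone}. Conversely, if $\beta_p\in\inv(y)$ then some cover below $y$ has a label $B'$ of dimension vector $\beta_p$. It lies in $\F_x$, and by \eqref{cone} it does not lie in $\F_{t_{\beta_p}x}$. By (P2) it contains $B$, so $B'\cong B$. In the same way $B'\cong L_p$.
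\end{proof}

\begin{lemma}\label{orth}
$\Hom(K_X(q),N_X(p)[j])=0$ for all $p,q\in\mathbb Z$ and $j\ge0$.
\end{lemma}
\begin{proof}
If $q\ge p$, the two modules lie in $\T_{w_X(p)}$ and $\F_{w_X(p)}$. If $q<p$, then $K_X(p)\in\T_{w_X(q)}$, so by (P1) a map $K_X(q)[-j]\to N_X(p)$ lifts to $P_p$. As $P_p$ is injective, the lift extends to a map $P_{q-jn}\to P_p$. By \eqref{rec} this sends $K_X(q)[-j]\subseteq K_X(q-jn)$ into $K_X(p)$.
\end{proof}

\begin{lemma}\label{dim}
Let $X$ spell $u$. For a graded module $M$ put
\[\varphi_M(p)=\dim\Hom(K_X(p),M)-\dim\Hom(M,N_X(p)[-1]).\]
\begin{enumerate}
\item[(i)] If $p\in X$ then $\varphi_M(p)+\varphi_M(p-n)=\sum_{l\to p}\varphi_M(l)$.
\item[(ii)] If $M(p)=0$ for all $p\le0$, then $\dv M=\sum_{p>0,\ p\notin X}\varphi_M(p)\,r_X(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\mu(l)=\dim M(l)+\dim M(l-n)-\sum_{k\to l}\dim M(k)$. For graded $N$, the complex
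\[\bigoplus_l\Hom_{\mathbb C}(N(l),M(l))\to\bigoplus_{k\to l}\Hom_{\mathbb C}(N(l),M(k))\to\bigoplus_l\Hom_{\mathbb C}(N(l),M(l-n))\]
has cohomology $\Hom(N,M)$, $\Ext^1(N,M)$ and $\Hom(M,N[-1])^*$. This is the degree-zero part of \cite[Lemma~1]{CB}. Take its Euler characteristic for $N=N_X(p)$, and apply $\Hom(-,M)$ to $0\to K_X(p)\to P_p\to N_X(p)\to0$. The result is
\begin{equation}\label{euler}
\varphi_M(p)=\dim M(p)-\sum_l\mu(l)\dim N_X(p)(l).
\end{equation}

Let $p\in X$, and let $S_p$ be the simple top of $P_p$. The mesh relation and \eqref{rec} give an exact sequence
\[N_X(p-n)\to\bigoplus_{l\to p}N_X(l)\to N_X(p)\to S_p\to0 .\]
The alternating sum of the dimension vectors is zero, because $\omega_s+s\omega_s$ is the sum of the $\omega_r$ over the neighbors $r$ of $s$. So the first map is injective, and (i) follows from \eqref{euler}.

For (ii), put $f(p)=\sum_{j\ge0}\varphi_{M[j]}(p)$, a finite sum, and
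\[v_p=w_X(p)\sum_{p-n<l\le p}f(l)\,\alpha_{a_l}.\]
The hypothesis on $M$ gives $v_0=0$. If $p\in X$, then by (i) passing from $p-1$ to $p$ reflects the inner sum by $a_p$, so $v_p=v_{p-1}$. If $p\notin X$, then $\varphi_{M[j+1]}(p)=\varphi_{M[j]}(p-n)$ by \eqref{rec}. Hence $f(p)=f(p-n)+\varphi_M(p)$, and $v_p=v_{p-1}+\varphi_M(p)r_X(p)$. Finally, for large $p$ the terms $\varphi_{M[j]}(p)$ with $j<0$ vanish. Summing \eqref{euler} over all shifts of $M$ then gives
\[f(p)=(\omega_{a_p}-\dv N_X(p),\,\dv M)=(u\omega_{a_p},\,\dv M),\]
so $v_p=\dv M$ for large $p$.
\end{proof}

\section{Dominant elements}\label{dom}
We now classify the $c$-dominant elements and establish the property of their layers that drives both bijections. A single vertex counts as a directed path.

\begin{theorem}\label{class}
For $c$-dominant $u$, let $\PP(u)$ be the set of directed paths $s_1\to\cdots\to s_k$ in the Coxeter diagram with $s_1\cdots s_k\le_Bw_0u^{-1}$. Then $u\mapsto\PP(u)$ is a bijection from the $c$-dominant elements to the s of directed paths that are closed under taking subpaths. A position $p\in\Lambda$ lies outside $G$ if and only if every directed path in the support of $r_\Lambda(p)$ belongs to $\PP(u)$.
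\end{theorem}

\begin{example}
In $B_2$ with $c=st$ we have $w_0(c)=stst$. The $c$-dominant elements $w_0$, $tst$, $sts$, $ts$, $1$ correspond to $\emptyset$, $\{s\}$, $\{t\}$, $\{s,t\}$, $\{s,t,s\to t\}$.
\end{example}

When $W$ is simply laced, the restriction of $\M$ to the positions $1,\dots,n$ is a Dynkin path algebra $A$. Its restriction to $\Lambda$ is the category of indecomposable $A$-modules $M_p$, with $\dv M_p=r_\Lambda(p)$ \cite{Happel,ORT}. The projectives are $M_1,\dots,M_n$. The translation induces the Auslander--Reiten functor $\tau$, which kills projectives and is left exact. Let $\HH$ consist of the direct sums of the $M_p$ with $p\in\Lambda\setminus G$.

By the main theorem of~\cite{ORT}, a subset of $\Lambda$ is a leftmost reduced subword if and only if the direct sums of the modules at the remaining positions form a class closed under quotients. By duality, it is a rightmost reduced subword if and only if that class is closed under submodules. Therefore \emph{the classes $\HH$ of $c$-dominant elements are exactly the classes closed under direct sums, submodules and quotients}.

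\begin{lemma}\label{socle}
Let $W$ be simply laced and $u$ be $c$-dominant. Every nonzero graded submodule of a layer is nonzero at one of the positions $1,\dots,n$.
\end{lemma}
\begin{proof}
For $p\le0$ put $K'(p)=P_p$. For $p\in\Lambda$, the module $P_p$ vanishes at positive positions outside $\Lambda$. Define $K'(p)(l)=P_p(l)$ for $l\le0$, and
\[K'(p)(l)=\{f:M_l\to M_p\ :\ \im(\tau^jf)\in\HH\text{ for all }j\ge0\}\qquad(l\in\Lambda).\]
Since $\HH$ is closed under sums, submodules and quotients, these are vector spaces, stable under composition on either side. Note that $K'(p-n)[1]$ is given by the same formula with $j\ge1$.

We claim that $K'(p)=K_G(p)$. It suffices to verify the recursion \eqref{rec} for $K'$. If $p\in\Lambda\setminus G$, then $M_p\in\HH$, the condition for $j=0$ is automatic, and $K'(p)=K'(p-n)[1]$.

Let $p\in G$ and $f\in K'(p)(l)$. We must write $f$ as a sum of elements of the $K'(k)(l)$ followed by the arrows $k\to p$. This is clear for $l\le0$. For $l\in\Lambda$ write $f=\iota f_0$, where $\iota$ is the inclusion of the image. The image lies in $\HH$ and $M_p$ does not, so $\iota$ is not surjective. It therefore factors through the right almost split map $\bigoplus_{k\to p,\,k\in\Lambda}M_k\to M_p$, by maps $g_k$ say. As $\tau$ is left exact, $\im(\tau^jf_0)\cong\im(\tau^jf)\in\HH$ for all $j$. So $g_kf_0\in K'(k)(l)$, and the claim follows.

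A nonzero homogeneous element of $L_p$ is thus represented by a map $f:M_l\to M_p$ that satisfies the conditions for $j\ge1$ and has $\im f\notin\HH$. Now $\im f$ is a quotient of a sum of modules $\im(fg)$, where $g:M_i\to M_l$ and $1\le i\le n$. One of these is not in $\HH$, and then $fg$ is a nonzero element of $L_p(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
First let $W$ be simply laced. A class closed under sums, submodules and quotients consists of all modules killed by its annihilator $J$, since $A/J$ embeds in a member of the class. So the $c$-dominant elements correspond to the ideals $J$ of $A$. The diagram is a forest, so $J$ is spanned by paths, and the paths outside $J$ form an arbitrary set $\PP$ closed under subpaths.

A path from $a_i$ to $a_j$ is an injection $M_i\to M_j$, whose cokernel $C$ is indecomposable or zero. It acts on $M_p$ by a linear map with kernel $\Hom_A(C,M_p)$ and cokernel $\Ext_A^1(C,M_p)$. In Dynkin type one of these vanishes. Hence the path acts by a nonzero map exactly when both of its ends are in the support of $M_p$. Supports are connected, so this gives the stated description of $G$ in terms of $\PP$.

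To see that $\PP=\PP(u)$, take a path $s_1\to\cdots\to s_k$. The roots $\gamma_i=\alpha_{s_1}+\cdots+\alpha_{s_i}$ belong to a chain of submodules, so they occur in $\Lambda$ in this order. Deleting their positions leaves a word with product $v=t_{\gamma_1}\cdots t_{\gamma_k}w_0=s_k\cdots s_1w_0$, and this word is reduced by its length. Since $G$ is the only subset of $\Lambda$ spelling $u$, we have $u\le_Bv$ exactly when $G$ avoids the deleted positions, that is, when the path is in $\PP$. And $u\le_Bv$ is equivalent to $s_1\cdots s_k\le_Bw_0u^{-1}$.

Now let $W$ be arbitrary. Directed paths for $\tW$ map onto directed paths for $W$. The product along a path has only one reduced word, so for $c$-dominant $u\in W$ the subword criterion shows that $\PP(u)$ in $\tW$ is the full preimage of $\PP(u)$ in $W$. This gives injectivity.

For the remaining assertions it suffices to show the following: if $\tilde\beta$ lies over $\beta$ and the support of $\beta$ contains a directed path $\pi$, then the support of $\tilde\beta$ contains a lift of $\pi$. Indeed, the preimage of any $\PP$ then selects a union of fibers of positions, and so an element of $W$. Take a shortest path in the support of $\tilde\beta$ between the fibers of the ends of $\pi$. Its image can turn back only along an edge with label at least $4$ that joins two interior vertices of $\pi$. Such an edge exists only in $F_4$ with $\pi$ the whole diagram, and there the path in $E_6$ does not turn back. So the image is $\pi$.
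\end{proof}

\section{Aligned elements and clusters}\label{clsec}
This section is devoted to the following theorem.

\begin{theorem}\label{cl}
Let $c$ be a Coxeter element of a finite Coxeter group $W$, and let $u\in W$.
\begin{enumerate}
\item[(i)] The map $\cl_c$ from $(c,u)$-aligned elements to $(c,u)$-clusters is injective.
\item[(ii)] It is bijective if and only if $u$ is $c$-dominant.
\item[(iii)] In that case it is an isomorphism from the weak order on aligned elements to the flip order. For aligned $x$, the negative roots in $R(X(x))$ are the negatives of the cover roots of $x$, each occurring once.
\end{enumerate}
\end{theorem}

\begin{example}
In $B_2$ with $c=st$, each of $u=ts$ and $u=st$ has three aligned elements. The word $ststst$ contains three copies of the $c$-dominant element $ts$, but six copies of $st$.
\end{example}

In the next three lemmas $W$ is simply laced. Let $\E$ be the class of graded modules $M\in\F_u$ such that
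\[M(p)=0\ \text{ for }p\le0,\qquad\Hom(M,P_p/I_uP_p)=0\ \text{ for positive }p\notin\Lambda.\]
If $M'\subseteq M\in\E$ and $M/M'\in\F_u$, then both $M'$ and $M/M'$ are in $\E$. For $M'$ this uses $\Ext_\Pi^1(\F_u,\Pi/I_u)=0$. In particular, $\tor_xM$ and $M/\tor_xM$ are in $\E$ for $x\le u$.

If $X\subseteq Q$ spells $u$ and $p\notin\Lambda$ is positive, then $X$ contains none of $p+n,p+2n,\dots$, so
\begin{equation}\label{end}
N_X(p)=P_p/I_uP_p .
\end{equation}
Every layer is in $\E$. Indeed, $L_p$ is a submodule of $N_G(p)$ and a quotient of $K_{G+n}(p)$, so Lemma~\ref{orth} and \eqref{end} give both conditions.

\begin{lemma}\label{detect}
Let $x\le u$, $X=X(x)$ and $M\in\E$.
\begin{enumerate}
\item[(i)] If $M$ is a quotient of some $K_X(p)$, then $M\in\T_x$.
\item[(ii)] $M\in\F_x$ if and only if $\Hom(K_X(p),M)=0$ for all $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z\in\E$. For $k\notin X$ we have $N_X(k)[-1]=N_X(k-n)$. For positive $k\notin Q$, the position $k-n$ is positive and outside $\Lambda$, and $K_X(k)\in\T_u$, so $\varphi_Z(k)=0$ by \eqref{end}. Lemma~\ref{dim} therefore reads
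\begin{equation}\label{expand}
\dv Z=\sum_{k\in Q\setminus X}\big(\dim\Hom(K_X(k),Z)-\dim\Hom(Z,N_X(k-n))\big)\,r_X(k).
\end{equation}
All the roots in this sum lie in $C_x$.

For (i), take $Z=M/\tor_xM$. By Lemma~\ref{orth} the coefficients in \eqref{expand} are nonnegative, so $Z=0$ by \eqref{cone}.

For (ii), suppose first that there are no nonzero maps $K_X(p)\to M$. For $Z=\tor_xM$ the coefficients are then nonpositive, so $Z=0$. Conversely, let $M\in\F_x$. The image of a map $K_X(p)\to M$ is in $\E$ by Lemma~\ref{orth} and \eqref{end}. By (i) it lies in $\T_x\cap\F_x$, so it is zero.
\end{proof}

\begin{lemma}\label{pure}
Let $u$ be $c$-dominant. Every module in $\E$ is a direct sum of layers, and $\Hom_\Pi(M,M')=\Hom(M,M')$ for $M,M'\in\E$.
\end{lemma}
\begin{proof}
We first show that, for $q\in G$, the shift $L_q[j]$ is in $\E$ only if $j=0$. Lemma~\ref{socle} excludes $j<0$. If $j>0$, then $L_q[j]\subseteq N_{G+n}(q+n)[j-1]$ receives no nonzero map from any $K_{G+n}(p)$. Since $G+n=X(1)$, Lemma~\ref{detect}(ii) would put it in $\F_1=0$.

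Let $0\ne M\in\E$. Choose $q\in G$ with $M\in\T_{w_G(q-1)}$ and $M\notin\T_{w_G(q)}$. By (P2), $M/\tor_{w_G(q)}M$ is a nonzero sum of shifts of $L_q$, because the grading of an indecomposable module is unique up to shift. It lies in $\E$, so it is $L_q^{\oplus a}$ for some $a>0$. By (P1) the surjection $K_{G+n}(q)^{\oplus a}\to L_q^{\oplus a}$ lifts to $M$. The lift kills $K_G(q)^{\oplus a}$, by Lemma~\ref{detect}(ii) with $x=u$. So $L_q^{\oplus a}$ is a summand of $M$, and the first assertion follows by induction on dimension.

It remains to show that $\Hom(L_q[j],L_p)=0$ for $j\ne0$. For $j<0$ the source is a quotient of $K_G(q-n)[j+1]$ and the target lies in $N_G(p)$, so Lemma~\ref{orth} applies. For $j>0$ the source vanishes at $1,\dots,n$, so Lemma~\ref{socle} applies.
\end{proof}

\begin{lemma}\label{onto}
Let $u$ be $c$-dominant. Every $X\subseteq Q$ spelling $u$ is $X(x)$ for an aligned $x$. Moreover, for every $y\le u$ and every $p$,
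\begin{equation}\label{torsion}
\tor_yL_p=K_{X(y)}(p)/K_G(p).
\end{equation}
\end{lemma}
\begin{proof}
The set $X$ lies on a sequence of downward flips from $G$ to $G+n$. By \eqref{flip},
\[K_G(p)\subseteq K_X(p)\subseteq K_{G+n}(p).\]
Put $A_p=K_X(p)/K_G(p)\subseteq L_p$ and $B_p=L_p/A_p\subseteq N_X(p)$. Both are in $\E$. If $X=X(y)$, then Lemmas~\ref{orth} and~\ref{detect} give $A_p\in\T_y$ and $B_p\in\F_y$, which is \eqref{torsion}.

For arbitrary $X$, Lemma~\ref{orth} gives $\Hom(A_q,B_p)=0$ for all $p,q$. By Lemma~\ref{pure}, $\Hom_\Pi(A_q,B_p)=0$. Let $\F_x$ be the smallest torsion-free class containing all the $B_p$. Then $x\le u$ and every $A_q$ is in $\T_x$, so $A_p=\tor_xL_p$. By \eqref{torsion}, $K_X=K_{X(x)}$. The set $X$ consists of the positions where the second inclusion in \eqref{rec} is strict, so $X=X(x)$.

Let $x'$ be a lower cover of $x$. Some $B_p$ is not in $\F_{x'}$. Then $\tor_{x'}B_p$ is a nonzero sum of copies of the label of $x'<x$, and it lies in $\E$. By Lemma~\ref{pure} the label is a layer. So $x$ is aligned by Lemma~\ref{labels}.
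\end{proof}

\begin{proof}[Proof of Theorem~\ref{cl}]
We prove (i) in a stronger form:
\begin{equation}\label{least}
\text{if $x$ is aligned, $y\le u$ and $X(x)=X(y)$, then $x\le y$.}
\end{equation}
By Lemma~\ref{aligned} we may assume that $W$ is simply laced. By Lemma~\ref{detect}(ii), $\F_x$ and $\F_y$ contain the same layers. By Lemma~\ref{labels} and (P3), $\F_x$ is generated by layers. So $\F_x\subseteq\F_y$.

Suppose that $u$ is not $c$-dominant. Then $G$ has a downward flip inside $\Lambda$, so there are $p\in G$ and $k\in\Lambda\setminus G$ with $k>p$ and $r_G(k)=-\beta_p$. Form $X$ from $G$ by adding $n$ to every position that is at least $p$. Then $X\subseteq Q$ spells $u$. The positions $p$ and $k+n$ lie in $Q\setminus X$ and have roots $\beta_p$ and $-\beta_p$. So $X$ is not of the form $X(x)$.

From now on $u$ is $c$-dominant. Assume for the moment that $W$ is simply laced. Then $\cl_c$ is bijective by Lemma~\ref{onto}, and we check the second assertion of (iii). Let $x$ be aligned and $X=X(x)$. By \eqref{least} and Lemma~\ref{edge}, the negative of each cover root is in $R(X)$. No negative root $-\beta$ occurs twice, since flipping the first occurrence would give a set $X'$ with both $\beta$ and $-\beta$ in $R(X')$.

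Conversely, let $-\beta\in R(X)$ be negative, and write the corresponding flip as $X'=X(x')$ with $x'$ aligned. By \eqref{flip} and \eqref{torsion}, $\tor_xL_p\subseteq\tor_{x'}L_p$ for all $p$, and the dimension vector of the quotient is a multiple of $\beta$. So every layer in $\F_{x'}$ is in $\F_x$, and $x'<x$. Choose a lower cover of $x$ that is weakly above $x'$, and let $L_q$ be its label. Then $\tor_xL_q=0$ and $\tor_{x'}L_q=L_q$. Hence $\beta=\beta_q$ is a cover root of $x$.

Now let $W$ be arbitrary. The second assertion of (iii) passes from $\tW$ to $W$ by Lemma~\ref{aligned}. We claim that every nonempty fiber of $x\mapsto X(x)$ in $W$ contains an aligned element. Let $x$ be minimal in the fiber. By Lemma~\ref{edge} the negatives of its cover roots are in $R(X(x))$, and the same is then true in $\tW$. So no lower cover of $x$ in $\tW$ is in its fiber there. That fiber is order-convex, and its least element is aligned by Lemma~\ref{onto} and \eqref{least}. Hence $x$ is that element, and the claim follows.

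For aligned $x$, the second assertion of (iii) and Lemma~\ref{edge} show that each downward flip of $X(x)$ is $X(t_\beta x)$ for a cover root $\beta$. By the claim and \eqref{least}, it is $X(x')$ for an aligned $x'<x$. Every subset of $Q$ spelling $u$ is reached from $G=X(u)$ by downward flips. So $\cl_c$ is surjective, and its inverse preserves order. Lemma~\ref{edge} shows that $\cl_c$ itself preserves order.
\end{proof}

\section{Aligned elements and noncrossing partitions}\label{ncsec}
Let $u$ be $c$-dominant. We describe the sets of cover roots of aligned elements without reference to the weak order.

For $p\in G$ define numbers $\chi(q,p)$ by downward induction on $q$. Put $\chi(p,p)=1$, and $\chi(q,p)=0$ if $q>p$ or $q\notin G$. For $q\in G$ with $q<p$, put
\begin{equation}\label{chi}
\chi(q,p)=-\chi(q+n,p)+\sum_{q<l<q+n}2\cos\Big(\frac{\pi}{m(a_q,a_l)}\Big)\chi(l,p).
\end{equation}
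A set $\{p_1<\cdots<p_k\}\subseteq G$ is \emph{noncrossing} if $\chi(p_i,p_j)=0$ for all $i<j$. The product $t_{\beta_{p_1}}\cdots t_{\beta_{p_k}}$ is then a \emph{$(c,u)$-noncrossing partition}, and its \emph{rank} is its absolute length. For aligned $x$, let $\nc_c(x)$ be the product of the reflections in the cover roots of $x$, in the order of $G$.

\begin{theorem}\label{nc}
Let $u$ be $c$-dominant. Sending $x$ to the positions in $G$ of its cover roots is a bijection from aligned elements to noncrossing sets. The map $\nc_c$ is a bijection from aligned elements to $(c,u)$-noncrossing partitions, and the rank of $\nc_c(x)$ is the number of descents of $x$.
\end{theorem}

For $u=w_0$, the order of the factors of $\nc_c(x)$ agrees with Reading's up to commutations \cite[Proposition~3.11]{RS}. So the map is his, and the $(c,w_0)$-noncrossing partitions are the usual ones.

\begin{example}
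In $S_5$ take $c=s_1s_4s_2s_3$, where $s_i=(i\ \,i{+}1)$, and let $\PP$ consist of the four vertices. Then $u=41532$ and $G=\{3,4,6,7,8,9\}$, with reflections
\[(2\,3),\ (2\,4),\ (2\,5),\ (3\,4),\ (3\,5),\ (1\,4).\]
The noncrossing pairs are $\{3,7\}$, $\{3,8\}$, $\{3,9\}$, $\{6,7\}$, $\{6,9\}$ and $\{8,9\}$. The only noncrossing triple is $\{3,8,9\}$, which gives the cover roots of $u$. So there are $1+6+6+1=14$ noncrossing sets. The three commutation classes of reduced words for $u$ occur $10$, $2$ and $2$ times in $c\,w_0(c)$, giving $14$ clusters.
\end{example}

\begin{lemma}\label{hom}
If $W$ is simply laced, then $\dim\Hom_\Pi(L_q,L_p)=\chi(q,p)$ for $p\in G$ and all $q$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{orth} and~\ref{pure}, the left side equals $\dim\Hom(K_{G+n}(q),L_p)$. It is $0$ for $q\notin G$. By (P1) and (P2) it is $0$ for $q>p$ and $1$ for $q=p$. For $q\in G$ with $q<p$, apply Lemma~\ref{dim}(i) with $X=G+n$ and $M=L_p$ at the position $q+n$. For $k\le q+n$ we have $N_{G+n}(k)[-1]=N_G(k-n)\in\F_{w_G(p-1)}$, while $L_p\in\T_{w_G(p-1)}$. So the second term of $\varphi_M(k)$ vanishes, and we obtain \eqref{chi}.
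\end{proof}

\begin{proof}[Proof of Theorem~\ref{nc}]
For simply laced $W$, the first assertion follows from (P3) and Lemmas~\ref{labels} and~\ref{hom}.

In general, let $\tilde\chi$ be the corresponding function for $\tW$. Give each position the weight $\lambda$ of its letter. Downward induction using \eqref{weights} shows that, for $\tilde q$ over $q$,
\[\sum_{\tilde p\text{ over }p}\lambda_{\tilde p}\,\tilde\chi(\tilde q,\tilde p)=\lambda_{\tilde q}\,\chi(q,p).\]
The function $\tilde\chi$ is nonnegative by Lemma~\ref{hom}, and by \eqref{chi} it vanishes on distinct positions in one fiber. So a set $P\subseteq G$ is noncrossing if and only if its preimage is. By Lemma~\ref{aligned}, aligned elements therefore map injectively to noncrossing sets.

Given a noncrossing set $P$, let $x\in\tW$ be the aligned element belonging to its preimage. For $p\in P$, let $j_p\in W$ be the least element with $j_p\sim_{\beta_p}w_G(p)$. It is aligned and its only cover root is $\beta_p$, so its lower covers in $\tW$ are labeled by the layers over $p$. By (P3), $x$ is the join of the $j_p$, and so it lies in $W$. This proves the first assertion.

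The cover roots of $x$ are the canonical simple roots of a parabolic subgroup \cite[Lemma~1.3]{R}. They are linearly independent, so the absolute length of $\nc_c(x)$ is their number, and its fixed space is the intersection of their hyperplanes. This space determines the parabolic subgroup, hence the cover roots, hence $x$.
\end{proof}

\section{Enumeration}
We close with the numerical consequences. For a subword complex, the entry $h_k$ of the $h$-vector counts the facets with exactly $k$ downward flips, by the lexicographic shelling of~\cite{KM}. Theorems~\ref{cl} and~\ref{nc} thus give the following.

\begin{cor}
For every $u\in W$, the number of $(c,u)$-aligned elements is at most the number of $(c,u)$-clusters, with equality if and only if $u$ is $c$-dominant. In that case, the aligned elements with $k$ descents and the $(c,u)$-noncrossing partitions of rank $k$ are both counted by the entry $h_k$ of the subword complex of $u$ in $c\,w_0(c)$.
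\end{cor}

\begin{remark}
For $J\subseteq S$, let $\PP$ consist of all directed paths inside $J$. Theorem~\ref{class} then deletes from $w_0(c)$ the letters whose reflections lie in $W_J$. What remains spells $w_0(J)w_0$, the longest element of the parabolic quotient. So these $2^n$ elements, the ones considered in~\cite{MW}, are $c$-dominant for every $c$.

They are usually a small part of the range of Theorem~\ref{cl}(ii). Suppose that the diagram is a path on $n$ vertices. For linear $c$, the sets $\PP$ are the order ideals in the poset of intervals, so there are $\frac1{n+2}\binom{2n+2}{n+1}$ dominant elements. For bipartite $c$ they are the subgraphs of the diagram, so the number is the Fibonacci number $F_{2n+1}$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AIRT} C.~Amiot, O.~Iyama, I.~Reiten and G.~Todorov, \emph{Preprojective algebras and $c$-sortable words}, Proc. Lond. Math. Soc. \textbf{104} (2012).
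\bibitem{Asai} S.~Asai, \emph{Semibricks}, Int. Math. Res. Not. (2020).
\bibitem{BCCP} N.~Bergeron, N.~Cartier, C.~Ceballos and V.~Pilaud, \emph{Lattices of acyclic pipe dreams}, arXiv:2303.11025.
\bibitem{BIRS} A.~Buan, O.~Iyama, I.~Reiten and J.~Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. \textbf{145} (2009).
\bibitem{CLS} C.~Ceballos, J.-P.~Labb\'e and C.~Stump, \emph{Subword complexes, cluster complexes, and generalized multi-associahedra}, J. Algebraic Combin. \textbf{39} (2014).
\bibitem{CB} W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian singularities}, Amer. J. Math. \textbf{122} (2000).
\bibitem{FMN} W.~Fang, H.~M\"uhle and J.-C.~Novelli, \emph{Parabolic Tamari lattices in linear type $B$}, arXiv:2112.13400.
\bibitem{Happel} D.~Happel, \emph{Triangulated categories in the representation theory of finite-dimensional algebras}, Cambridge Univ. Press, 1988.
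\bibitem{IT} C.~Ingalls and H.~Thomas, \emph{Noncrossing partitions and representations of quivers}, Compos. Math. \textbf{145} (2009).
\bibitem{IRRT} O.~Iyama, N.~Reading, I.~Reiten and H.~Thomas, \emph{Lattice structure of Weyl groups via representation theory of preprojective algebras}, Compos. Math. \textbf{154} (2018).
\bibitem{JS} D.~Jahn and C.~Stump, \emph{Bruhat intervals, subword complexes and brick polyhedra for finite Coxeter groups}, arXiv:2103.03715.
\bibitem{KM} A.~Knutson and E.~Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. \textbf{184} (2004).
\bibitem{Lusztig} G.~Lusztig, \emph{Some examples of square integrable representations of semisimple $p$-adic groups}, Trans. Amer. Math. Soc. \textbf{277} (1983).
\bibitem{Mizuno} Y.~Mizuno, \emph{Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type}, Math. Z. \textbf{277} (2014).
\bibitem{MW} H.~M\"uhle and N.~Williams, \emph{Tamari lattices for parabolic quotients of the symmetric group}, Electron. J. Combin. \textbf{26} (2019), P4.34.
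\bibitem{Muhlherr} B.~M\"uhlherr, \emph{Coxeter groups in Coxeter groups}, in Finite geometry and combinatorics, Cambridge Univ. Press, 1993.
\bibitem{ORT} S.~Oppermann, I.~Reiten and H.~Thomas, \emph{Quotient closed subcategories of quiver representations}, Compos. Math. \textbf{151} (2015).
\bibitem{PS} V.~Pilaud and C.~Stump, \emph{Brick polytopes of spherical subword complexes and generalized associahedra}, Adv. Math. \textbf{276} (2015).
\bibitem{R} N.~Reading, \emph{Clusters, Coxeter-sortable elements and noncrossing partitions}, Trans. Amer. Math. Soc. \textbf{359} (2007).
\bibitem{shards} N.~Reading, \emph{Noncrossing partitions and the shard intersection order}, J. Algebraic Combin. \textbf{33} (2011).
\bibitem{RS} N.~Reading and D.~Speyer, \emph{Sortable elements in infinite Coxeter groups}, Trans. Amer. Math. Soc. \textbf{363} (2011).
\bibitem{Speyer} D.~Speyer, \emph{Powers of Coxeter elements in infinite groups are reduced}, Proc. Amer. Math. Soc. \textbf{137} (2009).
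\bibitem{STW} C.~Stump, H.~Thomas and N.~Williams, \emph{Cataland: Why the Fuss?}, arXiv:1503.00710.
\end{thebibliography}

\end{document}
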